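# A short proof of the Guo–Markström theorem on disjoint triangles in tripartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Markström found the optimal condition on the three edge densities of a tripartite graph with parts of size $n$ that forces $k$ vertex-disjoint triangles, for $n\ge 5k+2$. We give a one-page proof that works in the larger range $n\ge 4k$. Like the original proof, it uses the theorem of Bondy, Shen, Thomassé and Thomassen on a single triangle. We include a short proof of that theorem too, so the paper is self-contained.

## 1. Introduction

Let $G$ be a tripartite graph with parts $A,B,C$. When the parts are nonempty, its *densities* are
$$
\alpha=\frac{e(A,B)}{|A||B|},\qquad \beta=\frac{e(A,C)}{|A||C|},\qquad \gamma=\frac{e(B,C)}{|B||C|}.
$$
We write $\nu(G)$ for the maximum number of vertex-disjoint triangles in $G$, and we identify a triangle with its vertex set.

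### Previous results

The densities that force one triangle were determined in 2006.

**Theorem 1 (Bondy, Shen, Thomassé and Thomassen [2]).** *If a tripartite graph with nonempty parts, of any sizes, has no triangle, then*
$$
\alpha\beta+\gamma\le 1\quad\text{or}\quad \alpha\gamma+\beta\le 1\quad\text{or}\quad \beta\gamma+\alpha\le 1 .
$$

Following Guo and Markström [3], call $(\alpha,\beta,\gamma)$ a *$(k,n)$-cyclic triple* if
$$
\lambda\Big(\mu-\frac{k-1}{n}\Big)+\eta>1\qquad\text{for all six orderings }(\lambda,\mu,\eta)\text{ of }(\alpha,\beta,\gamma). \tag{1}
$$
Their main theorem [3, Theorem 1.3] states that if $k\ge2$ and $|A|=|B|=|C|=n\ge 5k+2$, then (1) implies $\nu(G)\ge k$. They show that (1) is best possible. They also conjecture that, for every fixed $K>1$ and all large $n$, the assumption $n>Kk$ suffices. I know of no other proof of their theorem and no improvement of its range.

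### What is new

We give a much shorter proof of the following stronger statement.

**Theorem 2.** *Let $k\ge1$ and $n\ge 4k$ be integers. Let $G$ be a tripartite graph with three parts of size $n$ whose densities form a $(k,n)$-cyclic triple. Then $G$ contains $k$ vertex-disjoint triangles.*

This contains the theorem of Guo and Markström. It does not settle their conjecture for $n<4k$.

We keep the overall plan of [3]: make a counterexample triangle-free by deleting a few vertices and edges, then contradict Theorem 1. Both steps are carried out differently.

- **Choosing what to delete.** The proof in [3] splits a maximum triangle packing into two kinds of triangles, and the triangles to be destroyed into three classes. It treats these with a lemma based on König's theorem and with exchange arguments, including a four-case analysis. We replace all of this by one short induction (Lemma 3).
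- **Controlling the densities.** The proof in [3] uses two propositions and three computational lemmas (Propositions 2.4–2.5 and Lemmas 3.1–3.3 there), followed by a separate estimate for the deleted edges. We count non-edges instead, and handle the deleted vertices and edges in a single estimate.

Sections 2 and 3 contain the whole deduction of Theorem 2 from Theorem 1. Section 4 proves Theorem 1, which [3] quotes without proof.

## 2. Destroying all triangles

The proof of the lemma splits on whether some vertex is covered by every maximum packing. This dichotomy is familiar from matching theory, for example from Gallai's lemma (see [4]).

**Lemma 3.** *Let $m\ge0$ be an integer and let $G$ be a tripartite graph, with parts of any sizes, such that $\nu(G)\le m$. Then for some integer $r$ with $0\le r\le m$, the graph $G$ can be made triangle-free by deleting at most $m-r$ vertices and at most $r(r+1)$ edges between each pair of parts.*

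*Proof.* We use induction on $m$. If $G$ is triangle-free, and in particular if $m=0$, take $r=0$. So assume that $G$ has a triangle $T$.

If $\nu(G-v)\le m-1$ for some vertex $v$, delete $v$ and apply the induction hypothesis to $G-v$.

Otherwise, for every vertex $v$ there are $m$ disjoint triangles avoiding $v$. Their union $W_v$ has exactly $m$ vertices in each part. Since $\nu(G)\le m$, every triangle meets $W_v$. So every triangle through $v$ uses an edge of the set $F_v$ of edges from $v$ to $W_v$. This set has at most $m$ edges from $v$ to each of the other two parts.

Since $\nu(G-T)\le m-1$, induction gives an integer $0\le j\le m-1$, a set $S$ of at most $m-1-j$ vertices, and a set $F$ with at most $j(j+1)\le jm$ edges between each pair of parts, such that $G-T-S-F$ is triangle-free. Thus every triangle of $G$ has an edge in $F$ or a vertex in $S\cup T$. It therefore has an edge in
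$$
F^*=F\cup\bigcup_{v\in S\cup T}F_v .
$$
Any two parts together contain at most $|S|+2\le m+1-j$ vertices of $S\cup T$. The number of edges of $F^*$ between them is thus at most
$$
jm+(m+1-j)m=m(m+1).
$$
Deleting $F^*$, and no vertices, gives the conclusion with $r=m$. ∎

## 3. Proof of Theorem 2

Suppose that $\nu(G)\le k-1$, and put $c=(k-1)/n$. Lemma 3 with $m=k-1$ gives an integer $r\le k-1$ and a triangle-free subgraph $H$ of $G$. Let $xn,yn,zn$ be the numbers of vertices deleted from $A,B,C$, and put $\varepsilon=r(r+1)/n^2$. Since $4(r+1)\le 4k\le n$, we have $4\varepsilon\le r/n$, and so
$$
x+y+z+4\varepsilon\le c. \tag{2}
$$

As $c<1$, the parts of $H$ are nonempty. Let $\alpha',\beta',\gamma'$ be the densities of $H$. Conditions (1) and (2) are symmetric in the three parts. By Theorem 1, we may therefore choose which part is called $A$ so that
$$
\alpha'\beta'\le 1-\gamma'. \tag{3}
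$$
Exchanging $B$ and $C$ if necessary, we may also assume $\alpha\ge\beta$. By (1) we have $\gamma(\beta-c)>1-\alpha\ge0$. Since $0\le\gamma\le1$, this gives
$$
\beta>c\qquad\text{and}\qquad \alpha+\beta>1+c. \tag{4}
$$
In particular, $\alpha>1/2$.

Between any two parts, $H$ has at most $\varepsilon n^2$ more non-edges than $G$. That is,
$$
\begin{aligned}
(1-x)(1-y)(1-\alpha')&\le 1-\alpha+\varepsilon,\\
(1-x)(1-z)(1-\beta')&\le 1-\beta+\varepsilon,\\
(1-y)(1-z)(1-\gamma')&\le 1-\gamma+\varepsilon.
\end{aligned} \tag{5}
$$
The first two inequalities rearrange to $(1-y)\alpha'\ge\alpha-p$ and $(1-z)\beta'\ge\beta-q$, where
$$
p=y+\varepsilon+x\,\frac{1-\alpha+\varepsilon}{1-x}\ge0,\qquad
q=z+\varepsilon+x\,\frac{1-\beta+\varepsilon}{1-x}\ge0 .
$$
The two fractions sum to at most $1$, because (4) and (2) give $2-\alpha-\beta+2\varepsilon<1-c+2\varepsilon\le1-x$. Hence
$$
p+q\le x+y+z+2\varepsilon\le c-2\varepsilon. \tag{6}
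$$
Since $\alpha\ge\beta>c$, both $\alpha-p$ and $\beta-q$ are positive. Therefore
$$
\begin{aligned}
1-\gamma+\varepsilon
&\ge(1-y)\alpha'\cdot(1-z)\beta' &&\text{by (5) and (3)}\\
&\ge(\alpha-p)(\beta-q)\\
&\ge\alpha(\beta-p-q) &&\text{since }\alpha\ge\beta\text{ and }p,q\ge0\\
&\ge\alpha(\beta-c)+\varepsilon &&\text{by (6) and }2\alpha>1 .
\end{aligned}
$$
So $\alpha(\beta-c)+\gamma\le1$, contradicting (1). ∎

## 4. A proof of Theorem 1

This section is included only for completeness. Reducing a part to a bounded number of weighted vertices is a standard idea in this subject (see [1, 2]). Here we need to do it for just one part.

Let $G$ be triangle-free. By symmetry assume $\alpha\ge\beta$. We suppose that $\alpha\beta>1-\gamma$ and show that $\alpha\gamma+\beta\le1$.

To each $a\in A$ associate the point
$$
P_a=\left(\frac{|N(a)\cap B|}{|B|},\ \frac{|N(a)\cap C|}{|C|}\right)\in[0,1]^2 .
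$$
The set $R_a=(N(a)\cap B)\times(N(a)\cap C)$ consists of non-edges, so the product of the coordinates of $P_a$ is at most $1-\gamma<\alpha\beta$. Hence no $P_a$ *dominates* $(\alpha,\beta)$, meaning that no $P_a$ is at least as large in both coordinates.

The average of the points $P_a$ is $(\alpha,\beta)$. Move from $(\alpha,\beta)$ in the direction $(1,1)$ as far as possible inside their convex hull. The point reached dominates $(\alpha,\beta)$ and lies on the boundary of the hull. It is not one of the $P_a$, so it equals $tP_{a_1}+(1-t)P_{a_2}$ for some $a_1,a_2\in A$ and $0<t<1$.

Write $P_{a_i}=(x_i,y_i)$, numbered so that $x_2\ge\alpha$. The convex combination dominates $(\alpha,\beta)$ and neither endpoint does. This gives, in turn, $y_2<\beta$, $y_1>\beta$, $x_1<\alpha$ and $x_2>\alpha$. Put
$$
u=x_2-\alpha\in(0,1-\alpha],\qquad v=y_1-\beta\in(0,1-\beta].
$$
Domination says that $t(\alpha-x_1)\le(1-t)u$ and $(1-t)(\beta-y_2)\le tv$. Multiplying these, we get
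$$
(\alpha-x_1)(\beta-y_2)\le uv .
$$

Since $|R_{a_1}\cap R_{a_2}|\le x_1y_2|B||C|$, counting the non-edges in $R_{a_1}\cup R_{a_2}$ shows that
$$
g:=x_1y_1+x_2y_2-x_1y_2\le1-\gamma .
$$
Consequently
$$
0<\alpha\beta-g=(\alpha-x_1)(\beta-y_2)-x_1v-y_2u\le uv\Big(1-\frac{x_1}{u}-\frac{y_2}{v}\Big).
$$
All three factors on the right are positive, and none decreases when we replace $u$ by $1-\alpha$ and $v$ by $1-\beta$. Making this replacement, and then using $1-\beta\ge1-\alpha$ and $x_1+y_2\ge g$, we obtain
$$
\alpha\beta-g\le(1-\alpha)(1-\beta)-x_1(1-\beta)-y_2(1-\alpha)\le(1-\alpha)(1-\beta-g).
$$
This rearranges to $\alpha+\beta-1\le\alpha g$. Since $g\le1-\gamma$, it follows that $\alpha\gamma+\beta\le1$. ∎
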